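# A Short Proof for ROCKET, with a Corrected Standard Error

Claude

*Autonomous unpublished manuscript*

**Abstract**

ROCKET, due to Barber and Kolar, is a rank-based estimator of one entry $\Omega_{ab}$ of the latent precision matrix in a high-dimensional transelliptical model. Their main theorem is a Berry–Esseen bound for the studentized estimator. Its proof rests on subgaussianity of Gaussian sign vectors and on concentration in sparse spectral norm. We give a short proof that needs neither: it uses second moments of the sign vector, Bernstein's inequality and the Cramér–Rao inequality. The statement also needs a repair, because as printed it is false for some Gaussian models with $\Omega_{ab}\neq0$. We prove the printed bound when $\Omega_{ab}=0$, find the correct normal approximation to the printed statistic in all cases, and prove the printed bound for every $\Omega_{ab}$ with a corrected standard error. The estimator, the assumptions and the rate are unchanged.

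## 1 Introduction

The edges of an undirected graphical model are often read from the nonzero entries of a precision matrix $\Omega$, so a confidence interval for one entry measures the evidence for one edge. In the transelliptical model [Liu et al., 2012], $\Omega$ belongs to a latent elliptical vector that is observed only through unknown monotone transformations. For this model Barber and Kolar [2018], hereafter BK, construct an estimator $\check\Omega_{ab}$ and a standard error $\check S/\sqrt n$ from Kendall's tau. Their main result, Theorem 3.5, asserts that

$$\sup_{t\in\mathbb R}\left|\mathbb P\left\{\sqrt n\,\frac{\check\Omega_{ab}-\Omega_{ab}}{\check S}\le t\right\}-\Phi(t)\right|\le C\,\frac{k\log p}{\sqrt n}+\frac1p+\delta. \tag{1.1}$$

Here $p$ is the dimension, $k$ measures sparsity, and $\delta$ is the failure probability of a pair of initial estimates. We use the numbering of their arXiv version dated September 1, 2017.

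Our aim is a simpler proof. We cannot prove (1.1) exactly as printed, because **it is false in general when $\Omega_{ab}\ne0$**. In the Gaussian example of Proposition 3.6, the statistic tends to $N(0,9)$. We prove the following instead, under the assumptions of BK and with the right-hand side of (1.1) unchanged.

- The bound holds as printed when $\Omega_{ab}=0$.
- It holds for every $\Omega_{ab}$ if $\Phi(t)$ is replaced by $\Phi(t/\kappa)$, for an explicit $\kappa$.
- It holds for every $\Omega_{ab}$, with $\Phi(t)$, if $\check S$ is replaced by a corrected plug-in quantity $\check S^\star$.

The simplification starts from the fact that (1.1) has content only when $k\log p\lesssim\sqrt n$. In that range, entrywise bounds control every term that is quadratic in the error of the initial estimates. The linear terms involve the Kendall's tau error applied to just two fixed vectors. Bernstein's inequality controls those, and it needs only a variance and a crude uniform bound. The lower bound on the asymptotic variance is a Cramér–Rao inequality.

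### 1.1 Relationship to literature

The closest work is BK. Their proof shows that the sign vector of a well-conditioned Gaussian is subgaussian, answering a question of Han and Liu [2017]. It continues with a covering argument, a max-norm decomposition of a cosine matrix, a transfer from sparse to approximately sparse vectors, an anticoncentration bound, and estimation of a $p^2\times p^2$ covariance matrix. Zou and Vershynin [2026] extend the subgaussianity lemma to functions with bounded differences, by the same method. None of these steps is used here. We are not aware of an earlier proof of the bound that avoids them, or of an earlier report of the error.

We keep several ideas of BK: the cancellation built into their estimator, the expansion of the sine, the treatment of the standard error as a seminorm, and the convexity step in their Lemma F.10. A bound like Lemma 4.3(ii) below appears in their analysis of the Lasso, where it is derived from subgaussianity.

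Pairing an $\ell_1$ estimation error with an $\ell_\infty$ noise bound is standard in debiased inference [Zhang and Zhang, 2014, van de Geer et al., 2014]. Gu et al. [2015] and Neykov et al. [2018] prove asymptotic normality for other estimators based on Kendall's tau, and both assume a lower bound on the limiting variance. The weights in our corrected standard error are the delta-method weights, which also appear in Gu et al. [2015]. Lemma 4.1 is known [Lindskog et al., 2003; Wegkamp and Zhao, 2016, Theorem 2.3], as is the concentration of a sample standard deviation used in Lemma 4.3 [Maurer and Pontil, 2009]. We include proofs of both.

### 1.2 Notation

For matrices, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise norms, $\|\cdot\|_{\rm op}$ is the operator norm, $\circ$ is the entrywise product, and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. The $j$th column of $A$ is $A_j$, and $e_j$ is the $j$th basis vector. Scalar functions act entrywise. For $z\in\mathbb R^n$, let $\operatorname{sd}(z)^2=n^{-1}\sum_i(z_i-\bar z)^2$. Constants hidden in $\lesssim$ and $O(\cdot)$ depend only on the four constants in Assumptions 3.1–3.4. We set

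$$r=\sqrt{\frac{\log p}{n}},\qquad \epsilon=\frac{k\log p}{\sqrt n}=\sqrt n\,kr^2.$$

## 2 Preliminaries and method

**The model.** Let $p\ge2$ and let $\Sigma$ be a positive definite $p\times p$ correlation matrix, with inverse $\Omega$. A random vector $X$ is transelliptical if

$$(f_1(X_1),\dots,f_p(X_p))^\top=\xi\,\Sigma^{1/2}\omega,$$

where the $f_j$ are strictly increasing, $\omega$ is uniform on the unit sphere, and $\xi>0$ is independent of $\omega$. Below, $X'$ is an independent copy of $X$, and $X_1,\dots,X_n$ denotes the sample.

**Kendall's tau.** Put $s=\operatorname{sign}(X-X')$ and $s_{ii'}=\operatorname{sign}(X_i-X_{i'})$, and define

$$T=\mathbb E[ss^\top],\qquad \widehat T=\binom n2^{-1}\sum_{i<i'}s_{ii'}s_{ii'}^\top,\qquad \widehat\Sigma=\sin\left(\tfrac\pi2\widehat T\right).$$

Lemma 4.1 gives $\Sigma=\sin(\frac\pi2T)$. We also write $K=\cos(\frac\pi2T)$ and $\widehat K=\cos(\frac\pi2\widehat T)$.

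For a fixed matrix $M$, the quantity $\langle M,\widehat T\rangle$ is a U-statistic whose kernel $s^\top Ms$ is bounded by $\|M\|_1$. The standard deviation of its projection, and the empirical counterpart, are given by

$$\nu(M)^2=\operatorname{Var}\big(\mathbb E[s^\top Ms\mid X]\big),\qquad \widehat\nu(M)=\operatorname{sd}(\widehat G),\qquad \widehat G_i=\frac1{n-1}\sum_{i'\ne i}s_{ii'}^\top Ms_{ii'}.$$

The map $\widehat\nu$ is a seminorm, and $\widehat\nu(M)=\widehat\nu(M^\top)$. By Jensen's inequality,

$$\widehat\nu(M)^2\le\binom n2^{-1}\sum_{i<i'}(s_{ii'}^\top Ms_{ii'})^2\le\|M\|_1^2. \tag{2.1}$$

### 2.1 The estimator and its two standard errors

Fix $a\ne b$. Let $I$ be the set of remaining indices, and let $\gamma_c=\Sigma_{II}^{-1}\Sigma_{Ic}$ for $c=a,b$. Let $U=(u\ v)$ be the $p\times2$ matrix whose rows $a,b$ form the identity and whose rows in $I$ form $-(\gamma_a\ \gamma_b)$. Put $\Theta=U^\top\Sigma U$, indexed by $\{a,b\}$. The rows of $\Sigma U$ in $I$ vanish, so

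$$\Sigma U=(e_a\ e_b)\Theta,\qquad U\Theta^{-1}=(\Omega_a\ \Omega_b). \tag{2.2}$$

In particular, $\Theta^{-1}$ is the $\{a,b\}$ block of $\Omega$.

Given initial estimates $\check\gamma_a,\check\gamma_b$, which may depend on the same data, form $\check U=(\check u\ \check v)$ in the same way and set

$$\check\Theta=\check U^\top\widehat\Sigma\check U,\qquad \check\Omega_{ab}=(\check\Theta^{-1})_{ab},\qquad(\check\Omega_a\ \check\Omega_b)=\check U\check\Theta^{-1}.$$

Then $\check\Omega_{ab}$ is the ROCKET estimator. The studentizing factor of BK and our corrected one are, respectively,

$$\check S=\frac{\pi\,\widehat\nu(\check u\check v^\top\circ\widehat K)}{\det\check\Theta},\qquad \check S^\star=\pi\,\widehat\nu(\check\Omega_a\check\Omega_b^\top\circ\widehat K).$$

Their population versions are $S=\pi\nu(M_0)$ and $S^\star=\pi\nu(M_\star)$, where

$$M_0=\frac{uv^\top\circ K}{\det\Theta},\qquad M_\star=\Omega_a\Omega_b^\top\circ K.$$

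When $\check\Theta$ is singular or a studentizing factor vanishes, the studentized statistic may be given any value.

## 3 Main results

The four assumptions are those of BK. The quantities $p$, $k$, $\delta$ and the model itself may vary with $n$.

**Assumption 3.1.** *The observations are i.i.d. transelliptical, and $\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)\le C_{\rm cov}$.*

**Assumption 3.2.** *For $c=a,b$, we have $\|\Omega_c\|_1\le C_{\rm sparse}\sqrt k$.*

**Assumption 3.3.** *With probability at least $1-\delta$, for both $c=a$ and $c=b$,*
$$\|\check\gamma_c-\gamma_c\|_2\le C_{\rm est}\sqrt k\,r,\qquad\|\check\gamma_c-\gamma_c\|_1\le C_{\rm est}\,kr.$$

**Assumption 3.4.** *There is $C_{\rm kernel}>0$ such that $\nu(M)^2\ge C_{\rm kernel}\operatorname{Var}(s^\top Ms)$ for every matrix $M$.*

The last condition is BK's matrix inequality $\operatorname{Var}(\mathbb E[s\otimes s\mid X])\succeq C_{\rm kernel}\operatorname{Var}(s\otimes s)$, written in terms of quadratic forms.

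**Theorem 3.5.** *Under Assumptions 3.1–3.4, there is a constant $C$, depending only on $C_{\rm cov},C_{\rm sparse},C_{\rm est},C_{\rm kernel}$, such that*

$$\sup_t\left|\mathbb P\left\{\sqrt n\,\frac{\check\Omega_{ab}-\Omega_{ab}}{\check S^\star}\le t\right\}-\Phi(t)\right|\le C\,\frac{k\log p}{\sqrt n}+\frac1p+\delta \tag{3.1}$$

*and, with $\kappa=S^\star/S$,*

$$\sup_t\left|\mathbb P\left\{\sqrt n\,\frac{\check\Omega_{ab}-\Omega_{ab}}{\check S}\le t\right\}-\Phi(t/\kappa)\right|\le C\,\frac{k\log p}{\sqrt n}+\frac1p+\delta. \tag{3.2}$$

*If $\Omega_{ab}=0$, then $\kappa=1$, so (3.2) is (1.1).*

Thus BK's test for the presence of an edge has the level they claim. The interval $\check\Omega_{ab}\pm z_{\alpha/2}\check S^\star/\sqrt n$ has the coverage guarantee they claim for their own interval.

Bound (3.2) also settles when the printed statement holds. The left side of (1.1) equals $\sup_t|\Phi(t/\kappa)-\Phi(t)|$, up to the error in (3.2). The next example shows that this difference need not be small.

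**Proposition 3.6.** *Let $X\sim N(0,\Sigma)$ with $\Sigma=\mathbf I_p+\rho(e_1e_2^\top+e_2e_1^\top)$ and $0<|\rho|<1$. Take $(a,b)=(1,2)$ and $\check\gamma_a=\check\gamma_b=0$. Then Assumptions 3.1–3.4 hold with $k=1$, any $\delta>0$, and constants depending only on $\rho$. Moreover,*
$$\kappa=\frac{1+\rho^2}{1-\rho^2}.$$

Take $\rho^2=1/2$, so that $\kappa=3$, and let $p=n\to\infty$ with $\delta=1/n$. The right side of (1.1) tends to zero. By (3.2), the left side is eventually above $0.24$, since $\Phi(1.5)-\Phi(0.5)>0.24$. The nominal 95% interval based on $\check S$ has limiting coverage of about 49%.

The error in BK occurs in their Appendix D.4, where $\sqrt n\,\Omega_{ab}(\det\Theta-\det\check\Theta)$ is treated as negligible. A bound proved for $\check\Theta-U^\top\widehat\Sigma U$ is applied there to $\check\Theta-\Theta$, which is generally of order $n^{-1/2}$.

Our proof uses Assumption 3.4 only once, and a separate argument removes it in dimension three or more.

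**Proposition 3.7.** *If $p\ge3$, Theorem 3.5 holds without Assumption 3.4.*

The theorem is proved in Appendices A and B. The two propositions, which that proof does not use, are proved in Appendix C.

## 4 Main technical tools

### 4.1 Sketch of proof for main result

We approximate $\check\Omega_{ab}-\Omega_{ab}$ by a single U-statistic (Lemma 4.4), show that both studentizing factors are close to their population versions (Lemma 4.5), and apply a Berry–Esseen bound. Both approximations are deterministic on one event (Lemma 4.3).

Since $\Sigma$ has unit diagonal, its eigenvalues lie in $[C_{\rm cov}^{-1},C_{\rm cov}]$. So do those of $\Omega$ and $\Theta$. By Assumption 3.2 and (2.2),

$$\|w\|_2\lesssim1,\qquad\|w\|_1\lesssim\sqrt k \tag{4.1}$$

for each $w\in\{\Omega_a,\Omega_b,u,v\}$. Hence $\|M_0\|_1,\|M_\star\|_1\lesssim k$. Also $k\gtrsim1$, because $\|\Omega_a\|_1\ge\Omega_{aa}\gtrsim1$.

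We may assume that $\epsilon\le c_0$ for a small constant $c_0$ of our choice, since otherwise the theorem holds with $C=1/c_0$. Then $n\ge3$ and

$$n^{-1/2}\lesssim r\lesssim\sqrt k\,r\lesssim kr\lesssim\epsilon\le c_0. \tag{4.2}$$

Lemmas 4.3–4.5 are stated under Assumptions 3.1–3.4 and (4.2).

Apart from textbook facts, we cite two results on U-statistics. Let $g$ be a symmetric kernel with $|g|\le B$, and let $\mathcal U_n=\binom n2^{-1}\sum_{i<i'}g(X_i,X_{i'})$.

**Bernstein's inequality** [Hoeffding, 1963, Section 5; Serfling, 1980, p. 201]. For $L>0$ and $m=\lfloor n/2\rfloor$, with probability at least $1-2e^{-L}$,

$$|\mathcal U_n-\mathbb Eg|\le\sqrt{\frac{2L\,\mathbb Eg^2}{m}}+\frac{4BL}{3m}. \tag{4.3}$$

**Berry–Esseen bound** [Chen and Shao, 2007, Theorem 3.1]. Let $g_1=\mathbb E[g\mid X]-\mathbb Eg$ and suppose $\nu^2=\mathbb Eg_1^2>0$. For $n\ge3$,

$$\sup_t\left|\mathbb P\left\{\frac{\sqrt n(\mathcal U_n-\mathbb Eg)}{2\nu}\le t\right\}-\Phi(t)\right|\le\frac{(1+\sqrt2)\sqrt{\operatorname{Var}g}}{\sqrt{2(n-1)}\,\nu}+\frac{6.1\,\mathbb E|g_1|^3}{\sqrt n\,\nu^3}\le\frac{15B}{\nu\sqrt n}. \tag{4.4}$$

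The last step uses $\operatorname{Var}g\le B^2$ and $\mathbb E|g_1|^3\le2B\nu^2$.

### 4.2 Variance bounds for sign vectors

**Lemma 4.1.** *The vector $s$ has the law of $\operatorname{sign}(Z)$, where $Z\sim N(0,\Sigma)$. Moreover, $T=\frac2\pi\arcsin(\Sigma)$ and $\|T\|_{\rm op}\le\|\Sigma\|_{\rm op}$.*

**Lemma 4.2.** *For every matrix $W$,*

$$\operatorname{Var}\big(s^\top(W\circ K)s\big)\ge\frac4{\pi^2}\cdot\frac{(W_{ab}+W_{ba})^2}{\Omega_{aa}\Omega_{bb}+\Omega_{ab}^2}. \tag{4.5}$$

*Under Assumptions 3.1 and 3.4, it follows that $S\gtrsim1$ and $S^\star\gtrsim1$.*

### 4.3 Probabilistic and deterministic error bounds

**Lemma 4.3.** *With probability at least $1-1/p$, all of the following hold:*

(i) $\|\widehat T-T\|_\infty\lesssim r$;

(ii) $\|(K\circ(\widehat T-T))U\|_\infty\lesssim r$;

(iii) $|\widehat\nu(M)-\nu(M)|\lesssim kr$ *for* $M\in\{M_0,M_\star\}$.

Let $\mathcal E$ be the intersection of this event with the event in Assumption 3.3. Then $\mathbb P(\mathcal E^c)\le1/p+\delta$.

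**Lemma 4.4.** *On $\mathcal E$, we have $\|\check\Theta-\Theta\|_\infty\lesssim\sqrt k\,r$, $\check\Theta\succeq\Theta/2$, and*

$$\check\Omega_{ab}-\Omega_{ab}=-\tfrac\pi2\langle M_\star,\widehat T-T\rangle+O(kr^2).$$

**Lemma 4.5.** *On $\mathcal E$, we have $|\check S-S|\lesssim kr$ and $|\check S^\star-S^\star|\lesssim kr$.*

## 5 Discussion

The normal approximation for ROCKET depends on the sign vector only through an upper bound on its covariance and a lower bound on the variance of two quadratic forms. For intervals around a possibly nonzero entry, $\check S^\star$ should replace $\check S$. This only changes the two vectors passed to the variance routine.

We have not reproved BK's results on subgaussianity and sparse spectral norms, and the error described above does not affect them. BK also use them to verify Assumption 3.3 for the Lasso when $n\gtrsim k\log p$. That is a separate result from their main theorem, in which Assumption 3.3 is a hypothesis.

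## A Proof of main result

*Proof of Theorem 3.5.* Define

$$A=-\frac{\sqrt n\,\langle M_\star,\widehat T-T\rangle}{2\nu(M_\star)}.$$

We have $\|M_\star\|_1\lesssim k$ and, by Lemma 4.2, $\nu(M_\star)\gtrsim1$. So (4.4) gives

$$\sup_t|\mathbb P\{A\le t\}-\Phi(t)|\lesssim k/\sqrt n\lesssim\epsilon.$$

Let $(\check V,V)$ be either $(\check S^\star,S^\star)$ or $(\check S,S)$, and put

$$Q=\frac V{S^\star}\cdot\sqrt n\,\frac{\check\Omega_{ab}-\Omega_{ab}}{\check V}.$$

By Lemmas 4.2, 4.4 and 4.5, on $\mathcal E$ we have $Q=(A+\beta)/(1+\beta')$, with $|\beta|\lesssim\sqrt n\,kr^2=\epsilon$ and $|\beta'|\lesssim kr\lesssim\epsilon$. Thus $|\beta|,|\beta'|\le\zeta$ for a deterministic $\zeta\lesssim\epsilon$, and $\zeta\le1/2$ if $c_0$ is small. With $t_\pm=t\pm\zeta(1+|t|)$, it follows that

$$\mathbb P\{A\le t_-\}-\mathbb P(\mathcal E^c)\le\mathbb P\{Q\le t\}\le\mathbb P\{A\le t_+\}+\mathbb P(\mathcal E^c).$$

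For $x\in[t_-,t_+]$ we have $1+|t|\le2(1+|x|)$, and $(1+|x|)\Phi'(x)\le1$ for all $x$. Hence $|\Phi(t_\pm)-\Phi(t)|\le2\zeta$, and

$$\sup_t|\mathbb P\{Q\le t\}-\Phi(t)|\le C\epsilon+1/p+\delta.$$

The two choices of $V$ give (3.1) and (3.2).

If $\Omega_{ab}=0$, then $\Theta$ is diagonal, and (2.2) gives $\Omega_a=u/\Theta_{aa}$ and $\Omega_b=v/\Theta_{bb}$. Therefore $M_\star=M_0$ and $\kappa=1$. ∎

## B Proofs of lemmas

### B.1 Proof of Lemma 4.1

The vector $\xi\omega-\xi'\omega'$ is rotation invariant and almost surely nonzero, so its direction $\theta$ is uniform on the sphere. As the $f_j$ are increasing, $s=\operatorname{sign}(\Sigma^{1/2}\theta)$. Take an independent $\chi\sim\chi_p$. Then $Z=\chi\Sigma^{1/2}\theta\sim N(0,\Sigma)$ and $s=\operatorname{sign}(Z)$. Sheppard's formula for the signs of a bivariate normal gives $T=\frac2\pi\arcsin(\Sigma)$.

The power series of $\frac2\pi\arcsin$ has nonnegative coefficients summing to one. So $T$ is a convex combination of the entrywise powers $\Sigma^{\circ m}$, $m\ge1$. By the Schur product theorem,

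$$\|\Sigma\|_{\rm op}\mathbf I-\Sigma^{\circ m}=(\|\Sigma\|_{\rm op}\mathbf I-\Sigma)\circ\Sigma^{\circ(m-1)}\succeq0.$$

Hence $0\preceq T\preceq\|\Sigma\|_{\rm op}\mathbf I$. ∎

### B.2 Proof of Lemma 4.2

Let $F(z)=\operatorname{sign}(z)^\top(W\circ K)\operatorname{sign}(z)$. For small $|t|$, the matrix $\Sigma_t=\Sigma+t(e_ae_b^\top+e_be_a^\top)$ is a positive definite correlation matrix. The mean of $F$ under $N(0,\Sigma_t)$ is $\frac2\pi\langle W\circ K,\arcsin(\Sigma_t)\rangle$. Since $K_{ab}=(1-\Sigma_{ab}^2)^{1/2}$, the derivative of this mean at $t=0$ is $\frac2\pi(W_{ab}+W_{ba})$.

The score of the Gaussian family at $t=0$ is $\ell(Z)=(\Omega Z)_a(\Omega Z)_b-\Omega_{ab}$. As $\Omega Z\sim N(0,\Omega)$, it has mean zero and variance $\Omega_{aa}\Omega_{bb}+\Omega_{ab}^2$. The function $F$ is bounded, so differentiating under the integral gives

$$\mathbb E[F(Z)\ell(Z)]=\tfrac2\pi(W_{ab}+W_{ba}). \tag{B.1}$$

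Cauchy–Schwarz and Lemma 4.1 now yield (4.5).

For $W=uv^\top/\det\Theta$, the sum $W_{ab}+W_{ba}$ equals $1/\det\Theta$. For $W=\Omega_a\Omega_b^\top$, it equals $\Omega_{aa}\Omega_{bb}+\Omega_{ab}^2$. In both cases the right side of (4.5) is $\gtrsim1$, and Assumption 3.4 gives $S,S^\star\gtrsim1$. ∎

### B.3 Proof of Lemma 4.3

Take $L=7\log p$. We use at most $p^2+2p+4\le3p^2$ events, each failing with probability at most $3e^{-L}$. The total failure probability is at most $9p^{-5}\le1/p$.

(i) Apply (4.3) to each kernel $s_js_l$.

(ii) Fix $w\in\{u,v\}$ and an index $j$, and let $z=w\circ K_j$. The $j$th entry of $(K\circ(\widehat T-T))w$ is a centered U-statistic with kernel $s_j\,z^\top s$. This kernel is bounded by $\|w\|_1\lesssim\sqrt k$. Its second moment is $z^\top Tz\lesssim1$, by Lemma 4.1 and (4.1). So (4.3) bounds the entry by $O(r+\sqrt k\,r^2)=O(r)$.

(iii) Write $B=\|M\|_1\lesssim k$, $\nu=\nu(M)\gtrsim1$ and $G_i=\mathbb E[\widehat G_i\mid X_i]$. The $G_i$ are i.i.d. with variance $\nu^2$. We compare $\operatorname{sd}(\widehat G)$ with $\operatorname{sd}(G)$, and then $\operatorname{sd}(G)$ with $\nu$.

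Given $X_i$, the variable $\widehat G_i$ is an average of $n-1$ i.i.d. terms in $[-B,B]$. By Hoeffding's inequality, $Y_i=(n-1)(\widehat G_i-G_i)^2/(4B^2)$ satisfies $\mathbb P\{Y_i>y\}\le2e^{-2y}$, so $\mathbb Ee^{Y_i}\le3$. By convexity, the average $\bar Y$ also satisfies $\mathbb Ee^{\bar Y}\le3$. Thus, with probability at least $1-3e^{-L}$, we have $\bar Y\le L$ and

$$|\operatorname{sd}(\widehat G)-\operatorname{sd}(G)|\le\Big(\frac1n\sum_i(\widehat G_i-G_i)^2\Big)^{1/2}\le2B\sqrt{\frac L{n-1}}\lesssim kr.$$

Next, $\frac n{n-1}\operatorname{sd}(G)^2$ is the U-statistic with kernel $\frac12(G_i-G_{i'})^2$. This kernel lies in $[0,2B^2]$ and has mean $\nu^2$, so its second moment is at most $2B^2\nu^2$. Removing the factor $\frac n{n-1}$ changes the statistic by at most $B^2/(n-1)\lesssim B^2r^2$. Hence (4.3) gives

$$|\operatorname{sd}(G)^2-\nu^2|\lesssim B\nu r+B^2r^2.$$

Dividing by $\operatorname{sd}(G)+\nu\ge\nu\gtrsim1$ yields $|\operatorname{sd}(G)-\nu|\lesssim kr+(kr)^2\lesssim kr$. ∎

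### B.4 Proof of Lemma 4.4

Let $\Delta=\widehat\Sigma-\Sigma$ and $D=\check U-U$. Taylor's theorem and Lemma 4.3(i) give

$$\Delta=\tfrac\pi2K\circ(\widehat T-T)+R,\qquad\|R\|_\infty\lesssim r^2. \tag{B.2}$$

So $\|\Delta\|_\infty\lesssim r$. By Lemma 4.3(ii), also $\|\Delta U\|_\infty\lesssim r+\sqrt k\,r^2\lesssim r$.

Rows $a,b$ of $D$ vanish, so $D^\top\Sigma U=0$ by (2.2). Therefore

$$\check\Theta-\Theta=U^\top\Delta U+D^\top\Sigma D+D^\top\Delta U+U^\top\Delta D+D^\top\Delta D.$$

By Assumption 3.3 and Hölder's inequality,

$$\|D^\top\Sigma D\|_\infty\lesssim kr^2,\qquad\|D^\top\Delta U\|_\infty\lesssim kr\cdot r,\qquad\|D^\top\Delta D\|_\infty\lesssim(kr)^2r\lesssim kr^2.$$

Thus $\check\Theta-\Theta=U^\top\Delta U+O(kr^2)$. Since $\|U^\top\Delta U\|_\infty\lesssim\sqrt k\,r$, we obtain $\|\check\Theta-\Theta\|_\infty\lesssim\sqrt k\,r$. For small $c_0$, this implies $\check\Theta\succeq\Theta/2$.

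Expanding the inverse of this $2\times2$ matrix gives

$$\check\Theta^{-1}-\Theta^{-1}=-\Theta^{-1}(\check\Theta-\Theta)\Theta^{-1}+O(\|\check\Theta-\Theta\|_\infty^2)=-\Theta^{-1}U^\top\Delta U\Theta^{-1}+O(kr^2).$$

By (2.2), the $(a,b)$ entry reads $\check\Omega_{ab}-\Omega_{ab}=-\Omega_a^\top\Delta\Omega_b+O(kr^2)$. Substitute (B.2) and use $|\Omega_a^\top R\Omega_b|\lesssim kr^2$ to finish. ∎

### B.5 Proof of Lemma 4.5

First we show that, for any vector $d$ and any $w$ satisfying (4.1),

$$\widehat\nu(dw^\top\circ\widehat K)\lesssim\|d\|_1. \tag{B.3}$$

Write $dw^\top\circ\widehat K=\sum_jd_j\,e_jz_j^\top$, where $z_j=w\circ\widehat K_j$. By (2.1) and Lemmas 4.1 and 4.3(i),

$$\widehat\nu(e_jz_j^\top)^2\le z_j^\top\widehat Tz_j\le\|T\|_{\rm op}\|w\|_2^2+\|\widehat T-T\|_\infty\|w\|_1^2\lesssim1+kr\lesssim1.$$

The triangle inequality gives (B.3).

Both studentizing factors have the form $\pi\widehat\nu(\check x\check y^\top\circ\widehat K)$, with population version $\pi\nu(xy^\top\circ K)$. For $\check S$, take $(x,y)=(u/\det\Theta,\,v)$. For $\check S^\star$, take $(x\ y)=U\Theta^{-1}$. In each case $\check x,\check y$ are defined by the same formula from $\check U,\check\Theta$.

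By Lemma 4.4, replacing $\Theta$ by $\check\Theta$ changes $\Theta^{-1}$ and $1/\det\Theta$ by $O(\sqrt k\,r)$. So in both cases

$$\|\check x-x\|_1+\|\check y-y\|_1\lesssim\|\check U-U\|_1+\|U\|_1\sqrt k\,r\lesssim kr.$$

In particular, $x$, $y$ and $\check y$ all satisfy (4.1). Now decompose

$$\check x\check y^\top\circ\widehat K-xy^\top\circ K=(\check x-x)\check y^\top\circ\widehat K+x(\check y-y)^\top\circ\widehat K+xy^\top\circ(\widehat K-K).$$

The first two terms have seminorm $O(kr)$, by (B.3) and invariance under transposition. By (2.1), the third has seminorm at most $\frac\pi2\|x\|_1\|y\|_1\|\widehat T-T\|_\infty\lesssim kr$. Hence

$$|\widehat\nu(\check x\check y^\top\circ\widehat K)-\widehat\nu(xy^\top\circ K)|\lesssim kr,$$

and Lemma 4.3(iii) completes the proof. ∎

## C Proofs of the two propositions

### C.1 The counterexample (Proposition 3.6)

Here $\gamma_a=\gamma_b=0$, so Assumptions 3.1–3.3 are immediate.

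For Assumption 3.4, note that up to an additive constant $s^\top Ms$ is a sum of terms of three types:

- one term $\alpha s_1s_2$;
- one term $(\alpha s_1+\beta s_2)s_l$ for each $l\ge3$;
- one term $\alpha s_js_l$ for each pair $3\le j<l$.

For any two distinct terms, some index $l\ge3$ occurs in exactly one of them. Negating the $l$th coordinate of both $X$ and $X'$ preserves the joint law and negates just that term. So the terms are uncorrelated, and so are their conditional expectations given $X$. It therefore suffices to check each type separately.

Let $\psi_j=\mathbb E[s_j\mid X]$, which is $2\Phi-1$ evaluated at the $j$th coordinate of $X$. The three conditional expectations are

$$\alpha\,\mathbb E[s_1s_2\mid X],\qquad(\alpha\psi_1+\beta\psi_2)\psi_l,\qquad\alpha\psi_j\psi_l.$$

Since $X$ has full support, none is almost surely constant unless its coefficients vanish. For the first, note that $\mathbb E[s_1s_2\mid X]\to\pm1$ as the first two coordinates tend to $(+\infty,\pm\infty)$. Each variance is thus a positive definite quadratic form in at most two coefficients, and the form depends only on $\rho$. It therefore dominates a constant multiple of the variance of the term itself, which proves Assumption 3.4.

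To compute $\kappa$, note that $u=e_1$, $v=e_2$, $\det\Theta=1-\rho^2$, and

$$\Omega_1=\frac{e_1-\rho e_2}{1-\rho^2},\qquad\Omega_2=\frac{e_2-\rho e_1}{1-\rho^2}.$$

The diagonal of $K$ is zero, so

$$s^\top M_0s=\frac{K_{12}}{1-\rho^2}\,s_1s_2,\qquad s^\top M_\star s=\frac{(1+\rho^2)K_{12}}{(1-\rho^2)^2}\,s_1s_2.$$

The ratio of the coefficients is $\kappa$. ∎

This value can be checked directly. With $\widehat\rho=\widehat\Sigma_{12}$, the estimator is $-\widehat\rho/(1-\widehat\rho^2)$. The delta method multiplies the standard error of $\widehat\rho$ by $(1+\rho^2)/(1-\rho^2)^2$, whereas $\check S$ uses the factor $1/(1-\rho^2)$.

### C.2 Removing Assumption 3.4 (Proposition 3.7)

Assumption 3.4 was used only in the last line of Appendix B.2. So it suffices to show that $\nu(W\circ K)^2$ is at least $1/16$ of the right side of (4.5).

Use the notation of Appendices B.1 and B.2. Let $H=\Omega^{1/2}e_ae_b^\top\Omega^{1/2}$ and $q(x)=p\,x^\top Hx-\operatorname{tr}H$. Then $q(\theta)=\mathbb E[\ell(Z)\mid\theta]$. Both $q(\theta)$ and $q(\omega)$ therefore have mean zero and variance at most $\Omega_{aa}\Omega_{bb}+\Omega_{ab}^2$.

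The law of $(\omega,\theta)$ is invariant under a common orthogonal transformation. Hence

$$\mathbb E[\omega\omega^\top\mid\theta]=\lambda\theta\theta^\top+\frac{1-\lambda}p\mathbf I,\qquad\lambda=\frac{p\,\mathbb E(\omega^\top\theta)^2-1}{p-1},$$

which gives $\mathbb E[q(\omega)\mid\theta]=\lambda q(\theta)$. Now $q(\omega)$ is a function of $X$, and $F(Z)=s^\top(W\circ K)s$ is a function of $\theta$. By (B.1),

$$\operatorname{Cov}\big(\mathbb E[F(Z)\mid X],\,q(\omega)\big)=\lambda\,\mathbb E[F(Z)q(\theta)]=\lambda\cdot\tfrac2\pi(W_{ab}+W_{ba}).$$

By Cauchy–Schwarz, it remains to show that $\lambda\ge1/4$.

Put $c=\omega^\top\omega'$ and $h=2\xi\xi'/(\xi^2+\xi'^2)\le1$. Averaging over the symmetries $\xi\leftrightarrow\xi'$ and $c\mapsto-c$ gives

$$1-\mathbb E(\omega^\top\theta)^2=\mathbb E\,\frac{\xi'^2(1-c^2)}{\xi^2+\xi'^2-2\xi\xi'c}=\frac12\,\mathbb E\,\frac{1-c^2}{1-h^2c^2}\le\frac12.$$

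Thus $\lambda\ge(p-2)/(2p-2)$, which is at least $1/4$ for $p\ge3$. ∎
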